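\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}

\begin{document}

\title[Rational functions with few poles]{Decompositions of rational functions with few poles in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zieve and Pakovich showed that the double decompositions
$f=g_1\circ h_1=g_2\circ h_2$ of a complex Laurent polynomial fall into six
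types. We prove that the same six types suffice for a separable rational
function with any number $k$ of poles, over an algebraically closed field of
any characteristic, provided that the poles of $g_1$ are tame and both $h_i$
have degree greater than $3k-6$. The degree condition is vacuous for Laurent
polynomials and is best possible for $k=3$ and $k=4$. For $k=3$ we remove it
and list the further decompositions that appear. No assumption is made on
ramification away from the poles.
\end{abstract}

\maketitle

\section{Introduction}

Ritt \cite{Ritt} proved two theorems about composition of complex
polynomials. The first says that any two decompositions of a polynomial into
indecomposables are linked by moves that change two adjacent factors. The
second lists these moves. Zieve \cite{Z} and Pakovich \cite{P} extended both
theorems to complex Laurent polynomials. Their central result is the solution
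of the equation
\[
f=g_1\circ h_1=g_2\circ h_2
\]
when $f$ has at most two poles. It is closely tied to the theorem of Bilu and
Tichy \cite{BT} on curves $g_1(x)=g_2(y)$.

The first theorem has since been given group-theoretic proofs by
Muzychuk--Pakovich \cite{MP} and Kuperberg--Zieve \cite{KZ}; the latter paper
covers every characteristic when both poles are tame. The second theorem
depends on all the branch points, where ramification can be wild even if the
poles are tame. In positive characteristic, Zannier \cite{Zannier} proved it
for polynomials of coprime degrees, and Kulkarni, M\"uller and Sury \cite{KMS}
studied the quadratic factors of $g_1(x)-g_2(y)$. We know of no earlier
classification for Laurent polynomials in positive characteristic, or for
functions with three poles over any field. This paper gives both, along with a
result for any number of poles.

Let $K$ be an algebraically closed field of characteristic $p\ge0$, and put
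$\cL=K[x,1/x]$. A pole is \emph{tame} if $p$ does not divide its order. Write
$D_n$ for the polynomial with $D_n(x+1/x)=x^n+1/x^n$. We say that
$g_1\circ h_1=g_2\circ h_2$ \emph{arises from} an identity
$G_1\circ H_1=G_2\circ H_2$ if, possibly after interchanging $(g_1,h_1)$ and
$(g_2,h_2)$, we have
\[
g_i=G\circ G_i\circ\mu_i,\qquad h_i=\mu_i^{-1}\circ H_i\circ H\qquad(i=1,2)
\]
for some $G,H,\mu_1,\mu_2\in K(x)$ with $\deg(\mu_i)=1$.

\begin{thm}\label{main}
Let $f=g_1\circ h_1=g_2\circ h_2$, where $g_i,h_i\in K(x)$ and $f'\ne0$, and let
$k$ be the number of distinct poles of $f$. Suppose that every pole of $g_1$ is
tame, and that
\[
\min(\deg(h_1),\deg(h_2))>3k-6.
\]
Then the double decomposition arises from one of the following, in which $m,n$
are coprime positive integers and $q\in K[x]\setminus\{0\}$:
\begin{enumerate}
\item[(\thethm.1)] $G_1=H_2=x^n$, $\,H_1=x^rq(x^n)$, $\,G_2=x^rq(x)^n$, with
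$r\in\bZ$ coprime to $n$;
\item[(\thethm.2)] $G_1=x^2$, $\,H_1=(x-\frac1x)q(x+\frac1x)$,
$\,G_2=(x^2-4)q(x)^2$, $\,H_2=x+\frac1x$;
\item[(\thethm.3)] $G_1=H_2=D_m$, $\,H_1=G_2=D_n$;
\item[(\thethm.4)] $G_1=(\frac{x^2}3-1)^3$, $\,H_1=x^2+2x+\frac1x-\frac1{4x^2}$,
$\,G_2=3x^4-4x^3$, $\,H_2=\frac13((x+1-\frac1{2x})^3+4)$, with $p\ne2,3$;
\item[(\thethm.5)] $G_1=D_{dm}$, $\,H_1=x^n+x^{-n}$, $\,G_2=-D_{dn}$,
$\,H_2=(\zeta x)^m+(\zeta x)^{-m}$, with $d>1$ and $\zeta^{dmn}=-1$;
\item[(\thethm.6)] $G_1=D_m$, $\,H_1=G_2=x^n+x^{-n}$, $\,H_2=x^m$.
\end{enumerate}
If $f\in\cL$, then it suffices that one pole of $g_1$ be tame, and we can take
$G,H\in\cL$.
\end{thm}

For $k\le2$ the degree condition always holds, and the case $K=\C$, $f\in\cL$
is the classification of Zieve and Pakovich. For $k=3$ we also determine what
happens when the degree condition fails.

\begin{thm}\label{three}
Let $f=g_1\circ h_1=g_2\circ h_2$ have three poles, where $f'\ne0$ and every
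pole of $g_1$ is tame. Then the double decomposition arises from one of
\emph{(\ref{main}.1)--(\ref{main}.6)}, or from one of the following:
\begin{enumerate}
\item[(\thethm.1)] the identity \emph{(\ref{main}.1)} with $q\in K(x)$;
\item[(\thethm.2)] $G_1=D_3$ and $\deg(H_2)=3$, and $G_2$ is a polynomial of
degree divisible by $3$ for which the curve $w+1/w=G_2(y)$ has genus one;
\item[(\thethm.3)] $G_1=\frac{(1-x)^3}{x^2}$, $\,H_1=x-x^2$,
$\,G_2=\frac{(x-1)^3}{x-2}$, $\,H_2=x+\frac1x$;
\item[(\thethm.4)] $G_1=x^3(x-1)$, $\,H_1=\frac{x^3-1}{x^4-1}$, and $(G_2,H_2)$
is one of
\[
(G_1,\,xH_1),\quad
\Bigl(\frac{-(x+1)^3}{x^4(x+2)^2},\,x+\frac1x\Bigr),\quad
\Bigl(\frac{-x^3}{4x+1},\,\frac{x(x^2+x+1)}{(x^2+1)^2}\Bigr);
\]
\item[(\thethm.5)] $G_1=x^4(x-1)^2$, $\,H_1=\frac{x^2+1}{x^3+1}$,
$\,G_2=\frac{x^4(x-2)}{(x-1)^6(x+2)^3}$, $\,H_2=x+\frac1x$;
\item[(\thethm.6)] $G_1=(x^2+3)^3$, $\,H_1=\frac{x(3-x^2)}{x^2-1}$,
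$\,G_2=\frac{(x+2)^3}x$, $\,H_2=\frac8{(x^2-1)^3}$;
\item[(\thethm.7)] $G_1$ and $G_2$ are polynomials of degree $7$, and
$(H_1,H_2)$ birationally parametrizes a singular cubic
\[
y^3-\alpha xy^2+\beta x^2y-x^3+T\bigl((\alpha-1)x+(\beta-1)y\bigr)+R=0,
\]
where $T,R\in K$, $\,\alpha+\beta=-1$ and $\alpha\beta=2$.
\end{enumerate}
\end{thm}

Theorem~\ref{main} yields both of Ritt's theorems for Laurent polynomials with
a single tame pole; the other pole may be wild. A \emph{complete decomposition}
is an expression as a composite of indecomposable rational functions of degree
at least two.

\begin{cor}\label{ritt}
Let $f\in\cL$ have at least one tame pole.
\begin{enumerate}
\item[(\thethm.1)] Any complete decomposition of $f$ can be turned into any
other by finitely many steps, each replacing two adjacent factors by two others
with the same composite and, up to order, the same degrees.
\item[(\thethm.2)] If $f=g_1\circ h_1=g_2\circ h_2$ with all four factors
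indecomposable and $K(h_1)\ne K(h_2)$, then Theorem~\ref{main} holds with
$\deg(G)=\deg(H)=1$ and with one of: \emph{(\ref{main}.1)} with $n$ prime;
\emph{(\ref{main}.2)}; \emph{(\ref{main}.3)} with $m,n$ prime;
\emph{(\ref{main}.5)} with $m=n=1$ and $d$ prime; \emph{(\ref{main}.6)} with
$n=1$ and $m$ prime.
\end{enumerate}
\end{cor}

Neither the degree condition nor the tameness condition can be dropped from
Theorem~\ref{main}.

\begin{prop}\label{sharp}
In each of the following situations there is a double decomposition with
$f'\ne0$ which arises from none of \emph{(\ref{main}.1)--(\ref{main}.6)}:
\begin{enumerate}
\item[(\thethm.1)] $K=\C$, any $k\ge3$, and $\deg(h_1)=\deg(h_2)=k$;
\item[(\thethm.2)] $K=\C$, $\,k=4$, and $\deg(h_1)=\deg(h_2)=6$;
\item[(\thethm.3)] any $p>0$, and $f\in\cL$. For odd $p$ we can require that
each $h_i$ have two poles, both tame.
\end{enumerate}
\end{prop}

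Thus the bound $3k-6$ is optimal for $k=3,4$. For $k\ge5$ the optimal bound
lies between $k$ and $3k-6$, and we have not determined it. Nor do we classify
the decompositions in which $g_1$ and $g_2$ both violate the tameness condition.

Over $\C$ there is related work which restricts $g_1$ and $g_2$ instead of $f$.
Avanzi and Zannier \cite{AZ} treat equal polynomials $g_1=g_2$, and the examples
in (\ref{sharp}.1) are on their list. Behajaina, K\"onig and Neftin \cite{BKN}
treat polynomials with $g_1(x)-g_2(y)$ reducible, where the quartic in
(\ref{three}.4) and pairs of degree $7$ appear. They also report an announced
but unpublished classification of the irreducible case, which should overlap
with the characteristic-zero case of Proposition~\ref{poly} below. Liu
\cite{Liu} studies functional equations involving Laurent polynomials, and
Pakovich \cite{P2} fixes $g_1$ and lets $\deg(g_2)$ grow. The action of $S_4$
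behind (\ref{three}.4) is the known counterexample to Ritt's first theorem for
three poles \cite{KZ,MP}.

The only earlier classification we use is Zannier's theorem. Following
\cite{KZ}, we attach a bipartite graph to a double decomposition and identify
vertices that have the same neighbors; this is a form of Fried's reduction
\cite{Fried}. Irreducible curves $g_1(x)=g_2(y)$ are then handled by the genus
formula, as in Ritt's work. The main new point there is the identity
\eqref{key}, whose terms are nonnegative even under wild ramification. When
$g_1$ and $g_2$ both have two poles, we instead count paths in the graph.

Section~\ref{sec-prelim} sets up the graph and the local estimates.
Sections~\ref{sec-poly} and~\ref{sec-laurent} prove the bound $3k-6$.
Sections~\ref{sec-two} and~\ref{sec-three} derive the two lists, and
Section~\ref{sec-proofs} deduces the results stated above.

\section{Preliminary reductions}\label{sec-prelim}

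We write $(a,b)$ for the greatest common divisor of integers $a,b$. A
\emph{square} consists of rational function fields
$F\subseteq E_1,E_2\subseteq L$ over $K$ and a place $\infty$ of $F$, such that
$L/F$ is finite and separable, $E_1E_2=L$, and $E_1\cap E_2=F$. Places over
$\infty$ are called \emph{infinite}, and all others \emph{finite}. Let $k(M)$ be
the number of infinite places of an extension $M$ of $F$. For a square we put
\[
k=k(L),\qquad m=[E_1:F],\qquad n=[E_2:F],\qquad d_i=[L:E_i].
\]
The letters $t,x,y,z$ denote generators of $F,E_1,E_2,L$, and $t$ has its pole
at $\infty$. A square is
\begin{itemize}
\item \emph{admissible} if $\infty$ is tamely ramified in $E_1$ or in $E_2$;
\item \emph{disjoint} if $[L:F]=mn$, so that $d_1=n$ and $d_2=m$;
\item \emph{dihedral} if we can choose $t=z^N+z^{-N}$ with $p\nmid N$.
\end{itemize}
It is \emph{given by} $G_1\circ H_1=G_2\circ H_2$ if, possibly after
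interchanging $E_1$ and $E_2$, we can choose $x=H_1(z)$, $y=H_2(z)$ and
$t=G_1(x)$. If a disjoint square has $t=G_1(x)=G_2(y)$, then this curve is
irreducible. The square is therefore given by any identity
$G_1\circ H_1=G_2\circ H_2$ with $\deg(H_1)=\deg(G_2)$.

\begin{lemma}\label{basic}
Let $F\subseteq M\subseteq M'\subseteq L$ in a square.
\begin{enumerate}
\item[(\thethm.1)] We have $k(M')-2\ge[M':M]\,(k(M)-2)$.
\item[(\thethm.2)] If $k(M)=k(M')=2$, then $M'=K(w)$ and $M=K(w^r)$, where
$p\nmid r$ and the zero and pole of $w$ are infinite.
\item[(\thethm.3)] If $M/F$ is Galois and $k(M)=2$, then we can write $M=K(w)$
and $t=w^N+w^{-N}$ with $p\nmid N$.
\item[(\thethm.4)] If the square is disjoint and $t=x^m$, then $E_2=K(z^m)$ for
some generator $z$ of $L$. For any such $z$ we have $x=z^rq(z^m)$, with $q$
rational and $(r,m)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from Riemann--Hurwitz, and the second by comparing
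divisors. For the third, place the zero and pole of $w$ at the infinite places.
After scaling $w$, the Galois group consists of the maps
$w\mapsto\zeta w^{\pm1}$ with $\zeta^N=1$. In the fourth, $L/E_2$ is cyclic of
degree $m$ prime to $p$. So its group is generated by some $z\mapsto\zeta z$,
and this generator multiplies $x$ by a primitive $m$th root of unity $\zeta^r$.
\end{proof}

Let $\Omega$ be the Galois closure of $L/F$, with group $\cG$, and let $I$ be an
inertia group over $\infty$. For an intermediate field $M$, the infinite places
of $M$ correspond to the $I$-orbits on the $F$-embeddings $M\to\Omega$. Let
$\cA$ and $\cB$ be the sets of embeddings of $E_1$ and $E_2$. The \emph{graph}
$\Gamma$ of the square has vertex set $\cA\sqcup\cB$, and each embedding of $L$
is an edge joining its two restrictions. Vertices in $\cA$ have degree $d_1$,
vertices in $\cB$ have degree $d_2$, and $\cG$ is transitive on edges. The graph
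is simple because $E_1E_2=L$, and connected because $E_1\cap E_2=F$. It is
complete bipartite exactly when the square is disjoint. Since $\Gamma/I$ is
connected,
\begin{equation}\label{conn}
k(E_1)+k(E_2)\le k+1.
\end{equation}

Call two vertices \emph{twins} if they have the same neighbors. The classes of
twins correspond to subfields $E_i'\subseteq E_i$, say of index $r_i$. With
$L'=E_1'E_2'$ these form a square over $F$, whose graph $\Gamma'$ has no
distinct twins. We mark its invariants with primes. Then
\[
d_1=d_1'r_2,\qquad d_2=d_2'r_1,\qquad [L:L']=r_1r_2.
\]

\begin{lemma}\label{twin}
In an admissible square, $I$ acts on $\Gamma'$ through a cyclic group of order
prime to $p$. Moreover:
\begin{enumerate}
\item[(\thethm.1)] if $k(E_1')=1$, then this group is regular on $\cA'$, and
$d_1'=k'$;
\item[(\thethm.2)] if $k'\le2$, then the original square is disjoint, or is
dihedral, or has $k\ge4$ and $\min(d_1,d_2)\le k-2$.
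\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism of $\Gamma'$ that is trivial on one side is trivial. This
applies to the wild inertia group, which proves the first claim. It also shows
that if the cyclic image of $I$ is transitive on $\cA'$, then it is regular
there. In that case each orbit of edges has one edge at each vertex of $\cA'$,
so $d_1'=k'$.

Now let $k'\le2$. By \eqref{conn} we may assume $k(E_1')=1$, and identify $\cA'$
with a cyclic group. Suppose $k(E_2')=k'$. Then the neighbors of any $b\in\cB'$
form one orbit of its stabilizer in $I$, hence a coset of the subgroup of order
$d_2'$. By connectedness this subgroup is all of $\cA'$, so the square is
disjoint.

Otherwise $k'=2$ and $k(E_2')=1$, so $d_1'=d_2'=2$. Then $F$ is the fixed field
of two involutions of $L'$, so $L'/F$ is Galois. By (\ref{basic}.3) we have
$L'=K(w)$ and $t=w^N+w^{-N}$. The field $E_iL'$ is quadratic over $E_i$, and it
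has $2k(E_i)$ infinite places because the infinite place of $E_i'$ splits in
$L'$. If some $k(E_i)\ge2$, then $k\ge4$, and (\ref{basic}.1) gives
$k-2\ge d_i$. If not, (\ref{basic}.2) shows that each $E_iL'$ is generated by a
radical of $w$. So is their compositum $L$, and the square is dihedral.
\end{proof}

We next give the local estimates for a disjoint square. For a place $P$ of $E_1$
or $E_2$, let $e_P$ be its ramification index over $F$, and write its different
exponent as $a_P=e_P-1+s_P$. Thus $s_P=0$ if $P$ is tame, and $s_P\ge1$ if $P$
is wild. From now on $P$ denotes a place of $E_1$ and $Q$ a place of $E_2$. If
they lie over the same place of $F$, let $X(P,Q)$ and $Y(P,Q)$ be the sums of
the different exponents of $L/E_1$ and $L/E_2$, respectively, at the places
over both $P$ and $Q$. Call $P$ and $Q$ \emph{matched} if $p=e_P=e_Q=2$ and
their completions are isomorphic over the completion of $F$. In that case
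$X(P,Q)=Y(P,Q)=0$.

\begin{lemma}\label{local}
Write $X=X(P,Q)$ and $Y=Y(P,Q)$. The following hold, as do the statements
obtained by interchanging the two sides.
\begin{enumerate}
\item[(\thethm.1)] $X+e_Qa_P=Y+e_Pa_Q$; that is,
$X-Y=e_P(s_Q-1)-e_Q(s_P-1)$.
\item[(\thethm.2)] $X\ge e_Q-(e_P,e_Q)$. If $P$ is tame, then exactly
$(e_P,e_Q)$ places lie over both $P$ and $Q$, and
\[
Y=e_P-(e_P,e_Q),\qquad X=e_Q-(e_P,e_Q)+e_Ps_Q.
\]
\item[(\thethm.3)] Suppose that $s_P=s_Q=1$ and that $P,Q$ are not matched. Put
$\mu=\max(e_P,e_Q)$. Then $X=Y\ge\max(\mu/3,\,2\mu/3-1)$, and $X\ge2$ if $p=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By disjointness, the completions of $L$ over $P$ and $Q$ are the factors of the
tensor product of the completions at $P$ and $Q$. Transitivity of the different
gives (\ref{local}.1). Each factor has degree divisible by both $e_P$ and $e_Q$,
so there are at most $(e_P,e_Q)$ factors. This gives the inequality in
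(\ref{local}.2). If $P$ is tame, its completion is generated by an $e_P$th root
of a uniformizer. This gives the number of places and the value of $Y$, and then
(\ref{local}.1) gives $X$.

In (\ref{local}.3) we have $X=Y$, so we may assume $e:=e_P\le e_Q=\mu$. If
$e\nmid\mu$, then $X\ge2\mu/3$ by (\ref{local}.2). If $\mu=2$, then the tensor
product is a wild quadratic extension of each completion, so $X\ge2$. It remains
to show that $X\ge\mu-2$ when $\mu=je\ge3$.

In suitable local parameters, a uniformizer of $F$ equals
$\xi^e(1+a\xi+\cdots)=\eta^\mu(1+b\eta+\cdots)$ with $ab\ne0$. Putting
$\xi=w\eta^j$ gives
\[
w^e(1+aw\eta^j+\cdots)=1+b\eta+\cdots.
\]
Let $q$ be the largest power of $p$ dividing $e$. At $\eta=0$ there are $e/q$
solutions $w_0$, each of multiplicity $q$. If $j>1$ or $aw_0\ne b$, then the
coefficient of $\eta$ at $w_0$ is nonzero. There is then one branch, on which
$\xi$ has order $jq$. It is wild, so it contributes at least $jq$ to $X$. At
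most one $w_0$ remains, and then $j=1$. There the coefficient of $(w-w_0)\eta$
is $a\ne0$, so there are at most two branches, and they contribute at least
$q-2$. Summing gives $X\ge\mu-2$.
\end{proof}

\section{Squares formed by two polynomials}\label{sec-poly}

In this section we treat irreducible curves $g(x)=h(y)$ of genus zero, where
$g$ and $h$ are polynomials.

\begin{prop}\label{poly}
An admissible disjoint square with $k(E_1)=k(E_2)=1$ has $k=(m,n)$. If also
$m>n>k\ge2$, then $k=2$ and $p\ne2$, and we can choose generators so that either
$t=D_m(x)=-D_n(y)$, or $p\ne3$ and $t=(x^2/3-1)^3=3y^4-4y^3$.
\end{prop}

\begin{proof}
The equality $k=(m,n)$ follows from (\ref{local}.2), and admissibility gives
$p\nmid k$. Assume $m>n>k\ge2$, so that
\begin{equation}\label{size}
k-1\le m/3-1,\qquad k-1\le n/2-1.
\end{equation}
Write $t=g(x)=h(y)$ with $g,h$ polynomials. For $c\in K$, let $\alpha_c$,
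$\beta_c$, $X_c$, $Y_c$ be the sums of $a_P$, $a_Q$, $X(P,Q)$, $Y(P,Q)$ over the
places above $t=c$. Let $\sigma_c$ and $\tau_c$ count the unramified $P$ and $Q$
above $c$. Let $\alpha_\infty$ and $\beta_\infty$ be the values of $s_P$ and
$s_Q$ at the infinite places, and put $X_\infty=m\beta_\infty$,
$Y_\infty=n\alpha_\infty$, $\sigma_\infty=m$, $\tau_\infty=n$. Riemann--Hurwitz,
with (\ref{local}.2) at the infinite places, gives
\[
\sum\alpha_c=m-1,\quad\sum\beta_c=n-1,\quad
\sum X_c=n+k-2,\quad\sum Y_c=m+k-2,
\]
where $c$ runs over $K\cup\{\infty\}$. Also
\[
X_c\ge\sigma_c\beta_c,\quad Y_c\ge\tau_c\alpha_c,\quad
\sigma_c\ge m-2\alpha_c,\quad\tau_c\ge n-2\beta_c.
\]
Further, $X_c=0$ if $\beta_c=0$, and $Y_c=0$ if $\alpha_c=0$. Since
$n+k-2<2(n-1)$, some $\sigma_c$ is at most $1$. Translate $t$ so that
$\sigma_0\le1$.

Neither $g$ nor $h$ is a $p$th power, so each has a tame place over $0$. Choose
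such places $P_0$ and $Q_0$ with the least possible indices, say $e$ and $e'$,
and put $\delta=(e,e')$. Let $\cP$ and $\cQ$ be the sets of the remaining places
over $0$. Then $e_P\ge2$ for $P\in\cP$. Both sets are nonempty, since otherwise
(\ref{basic}.4) would give $k\in\{1,m,n\}$. The indices of all the places of
$E_1$ and $E_2$ over $0$ have no common factor, because $g(x)-h(y)$ is
irreducible. Put
\begin{gather*}
A=\sum_{c\ne0}\alpha_c=\sum_{\cP}(1-s_P),\qquad
B=\sum_{c\ne0}\beta_c=\sum_{\cQ}(1-s_Q),\\
\kappa_P=e_P-2+2s_P,\qquad\kappa=\sum_{\cP}\kappa_P=m-2A-e\ge0,\qquad
S=\sum_{\cP\times\cQ}X(P,Q),\\
Z=1-\delta+\sum_{\cQ}\bigl(e-(e,e_Q)\bigr)+\sum_{\cP}\bigl(e'-(e',e_P)\bigr).
\end{gather*}

We claim that $Z\ge0$. This is clear if $\delta=1$. If $\delta>1$, then some
place has index not divisible by $\delta$, and each such place contributes at
least $\delta/2$. If there is only one, then its index is coprime to $\delta$,
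and it contributes at least $\delta-1$. This proves the claim. Since
$\delta\le\min(e,e')$, we also have
\begin{equation}\label{Z}
Z\ge\max(e,e')+1-(e,e_Q)-(e',e_P)\qquad(P\in\cP,\ Q\in\cQ).
\end{equation}

By (\ref{local}.2), the pairs containing $P_0$ contribute
$n-eB-\delta+\sum_{\cQ}(e-(e,e_Q))$ to $X_0$, while $X(P,Q_0)=e'-(e',e_P)$.
Hence $X_0=n-1-eB+Z+S$, and therefore
\begin{equation}\label{key}
k-1=Z+S+\sum_{c\ne0}(X_c-e\beta_c).
\end{equation}
For $c\ne0$ we have $\sigma_c\ge m-2A$. Thus
\begin{equation}\label{key2}
k-1\ge Z+S+\kappa B,\quad\text{with equality if }B=0.
\end{equation}

\smallskip\noindent
\emph{Case 1: $p\ne2$, and $e_Q\le2$ for all $Q\in\cQ$.}
Here $e'\le2$ and $B=(n+\tau_0)/2-1\ge k-1$. If $\kappa\ge1$, then \eqref{key2}
forces $\kappa=1$, $\tau_0=0$ and $S=0$. But then some $P\in\cP$ has $e_P=3$,
which makes $S>0$. So $\kappa=0$. This means that $e_P=2$ on $\cP$, that
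$e\le2$, and that $A=(m-e)/2\ge k$. Now $Y_0=\tau_0(A+e-1)$ and $n-2B=2-\tau_0$,
so
\begin{equation}\label{cheb}
\sum_{c\ne0}\bigl(Y_c-(n-2B)\alpha_c\bigr)=k-1-(\tau_0-1)(e-1).
\end{equation}
The indices over $0$ are not all even, so the right side is at most $k-1<A$.
Each summand is at least $(\tau_c-n+2B)\alpha_c\ge0$. Hence $\tau_b=n-2B$ for
some $b\ne0$. It follows that $\tau_0\le2$, that $b\in K$, that $\beta_b=B$, and
that every $Q$ over $b$ has $e_Q\le2$.

For $c\ne0,b$, the summand in \eqref{cheb} is $2B\alpha_c$. For $c=b$ it is
$B\sum_P(e_P-(e_P,2)+2s_P)$. So each summand is zero or at least $2B>k-1$, and
all must vanish. Thus $k=\tau_0=e=2$. Consequently $g$ and $h-b$ are squares,
while $g-b$ and $h$ are squares times squarefree quadratics.

Change $t$ linearly so that $0,b$ become $-2,2$, and change $x,y$ so that both
quadratics have roots $\pm2$. Then $g^2-4=(x^2-4)U^2$ for a polynomial $U$. For
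$x=w+1/w$, the element $(g+(w-1/w)U)/2$ of $K[w,1/w]$ is a unit which is
inverted by $w\mapsto1/w$. So it is $\pm w^{\pm m}$, and $g(2)=2$ gives $g=D_m$.
In the same way $-h=D_n$.

\smallskip\noindent
\emph{Case 2: $B\ge1$, and Case 1 does not hold.}
Fix $Q\in\cQ$, with $e_Q\ge3$ if $p\ne2$. Put $\theta_P=\kappa_P+X(P,Q)$, so that
$k-1\ge Z+\sum_{\cP}\theta_P$. We have $\theta_P\ge e_P/3$ for all $P\in\cP$.
Indeed $\kappa_P\ge e_P/3$ unless $P$ is tame of index $2$, and then
$X(P,Q)\ge2$.

Suppose some $P\in\cP$ is wild. Then $Z+\theta_P\ge\kappa_P\ge e_P$. Also
$(e',e_P)\le e_P/2$, so \eqref{Z} and (\ref{local}.2) give
$Z+\theta_P\ge e+1-e_P/2$. Together these give $3(Z+\theta_P)>e+e_P$, whence
$k-1>m/3$, contrary to \eqref{size}.

So all $P$ are tame, and $e\le e_P$. From $k-1\ge(m-e)/3$ we get $e\ge3$. Then
\[
\kappa-(m/3-1)=2\sum_{\cP}(e_P/3-1)-(e/3-1)\ge0,
\]
with equality only if $e$ and all the $e_P$ equal $3$. By \eqref{size} and
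\eqref{key2}, equality holds, and $m=3k$, $B=1$, $S=0$. By (\ref{local}.2), every
place in $\cQ$ is tame with index dividing $3$. So $\cQ=\{Q\}$ and
$n=e'+e_Q$ with $e'\le e_Q$. The indices over $0$ are not all $3$, so $n\le5$.
Therefore $n=4$, $k=2$, $m=6$, and $p\ne2,3$.

Thus $g$ has two triple roots, while $h$ has a triple root and a simple root.
Each has one further finite critical value. If $c$ is that of $h$, then
\eqref{key} gives $\sigma_c\le X_c\le4$, so $c$ is also that of $g$. Scaling $c$
to $-1$ and normalizing $x$ and $y$ gives the second conclusion.

\smallskip\noindent
\emph{Case 3: $B=0$.}
We derive a contradiction. Some $Q\in\cQ$ is wild. Suppose $P\in\cP$ is tame.
Summing (\ref{local}.1) over $\cQ$ shows that $S\ge n-e'+Y(P,Q)$. In particular
$k-1\ge e_Q$. By \eqref{Z} we also have
\[
k-1\ge n+1-(e,e_Q)-(e_P,e_Q)\ge n+1-e_Q.
\]
So $k-1>n/2$, which is false. Hence all places in $\cP$ are wild, and $A\ge0$
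forces $A=0$ and $s_P=1$ on $\cP$. Now $S=\sum_{\cP\times\cQ}Y(P,Q)$ by
(\ref{local}.1). The same argument with the sides interchanged gives $s_Q=1$ on
$\cQ$.

Suppose some $Q\in\cQ$ is matched with no place in $\cP$. Pick $P\in\cP$ and put
$\mu=\max(e_P,e_Q)$. Then $Z\ge e+1-\mu$ by \eqref{Z}, so (\ref{local}.3) gives
$X(P,Q)+Z/3\ge(\mu+e-2)/3$. Every other $P_1\in\cP$ has
$X(P_1,Q)\ge e_{P_1}/3$. So $k-1\ge(m-2)/3$, contrary to \eqref{size}.

Hence $p=2$, and every place in $\cQ$ is matched with some place in $\cP$.
Applying \eqref{Z} to a matched pair gives $Z\ge\max(e,e')-1$. Suppose some pair
$(P_1,Q_1)\in\cP\times\cQ$ is unmatched, and let $P_2$ be matched with $Q_1$.
None of the $(n-e')/2$ places in $\cQ$ is matched with both $P_1$ and $P_2$. So
$S\ge n-e'$ and $k-1\ge n-1$, which is false. Thus all pairs are matched, and
\[
k-1=Z=1-\delta+\frac{(e-1)(n-e')}2+\frac{(e'-1)(m-e)}2.
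\]
Here $e$ and $e'$ are odd, and they are not both $1$ since $k>1$. If $e\ge3$,
then $Z\ge n-e'$ and $Z\ge e'-1$, so $Z\ge(n-1)/2$. If $e'\ge3$, then likewise
$Z\ge(m-1)/2$. Both contradict \eqref{size}.
\end{proof}

\section{Squares involving a Laurent polynomial}\label{sec-laurent}

We now suppose that $E_2$ has two infinite places. We then combine the results
to bound $\min(d_1,d_2)$.

\begin{prop}\label{mixed}
An admissible disjoint square with $k(E_1)=1$, $k(E_2)=2$ and $k\ge3$ has
$\min(m,n)\le3(k-2)$.
\end{prop}

\begin{proof}
Write $t=g(x)=h(y)$, with $g$ a polynomial and $h$ a Laurent polynomial. For
$c\in K$, define $\alpha_c,\beta_c,\tau_c,Y_c$ as in Section~\ref{sec-poly}. Put
$Y(P)=\sum_QY(P,Q)$ and $Y(Q)=\sum_PY(P,Q)$, and let $\nu=k-2$. Riemann--Hurwitz
and (\ref{local}.2) give $\sum_{c\in K}Y_c=\nu-ns$, where $s$ is the value of
$s_P$ at the infinite place. So if $n>\nu$, then $s=0$ and
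\begin{equation}\label{budget}
\sum_{c\in K}Y_c=\nu,\qquad\sum_{c\in K}\alpha_c=m-1,\qquad
\sum_{c\in K}\beta_c\le n.
\end{equation}
Assume $m,n>3\nu$. For $P$ over $c$, summing (\ref{local}.1) over $Q$ gives
\begin{equation}\label{beta}
e_P\beta_c\ge na_P-Y(P).
\end{equation}

First suppose that every $P$ is tame. If $g$ has only one finite critical value,
then it is totally ramified there. Each $Y(Q)$ is then $0$ or at least $m/2$,
contrary to \eqref{budget}. Otherwise choose a place $P_i$ of largest index over
each finite critical value. By \eqref{budget} and \eqref{beta},
\[
\sum_i(1-1/e_{P_i})\le1+\frac{\nu}{2n}<\frac76.
\]
So there are two such values $c$, all indices $e_P$ over them are at most $2$,
and both have $\alpha_c\ge m/2-1$. For $Q$ over $c$ we have $Y(Q)=\alpha_c$ if
$e_Q$ is odd, and $Y(Q)=0$ otherwise. The number of odd $e_Q$ over the two
values is even, and it is positive since $\nu>0$. Hence $\nu\ge m-2$, which is
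false.

Now suppose that some $P$ over $c$ is wild. Then $\beta_c\ge n-\nu/2$ by
\eqref{beta}. Every other $b\in K$ has $\tau_b\ge n-\nu>\nu$, and so
$\alpha_b=0$. Thus $\alpha_c=m-1$; equivalently, the numbers $1-s_{P_1}$ for
$P_1$ over $c$ have sum $1$. By (\ref{local}.2), a tame $Q$ over $c$ would
therefore have $Y(Q)\ge m-(e_P,e_Q)\ge m/2$. So all $Q$ over $c$ are wild, and
$\beta_c\le n$ gives $s_Q=1$. Then $Y(P_1)\ge n(s_{P_1}-1)$ by (\ref{local}.1).
Hence one place $P_1$ over $c$ is tame, and all the others have $s_{P_1}=1$.

Let $j$ be the number of $Q$ matched with $P$. By (\ref{local}.3) we have
$Y(P)\ge(n-2j)/3$, so $j>0$ and $p=2$. A ramified $P_1$ over $c$ that is not
matched with these $Q$ would have $Y(P_1)\ge2j$, giving $\nu\ge n/3$. So the
tame place is unramified, and the other $(m-1)/2$ places have isomorphic
completions. Each $Y(Q)$ is then $0$ or at least $m-1$, contrary to
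\eqref{budget}.
\end{proof}

The next result does not need disjointness. Its proof uses curves that
parametrize pairs of points in a fiber, a standard tool in genus estimates.

\begin{prop}\label{both}
An admissible square with $k(E_1)=k(E_2)=2$ has $\min(d_1,d_2)\le3(k-2)$.
\end{prop}

\begin{proof}
We have $k\ge3$ by \eqref{conn}, and we induct on $[L:F]$. Say $\infty$ is tame
in $E_1$. Write $t=g(x)$ with $g$ a Laurent polynomial, and let $r$ be maximal
with $t\in K(x^r)$. Put $\rho=[L:E_2(x^r)]$. By Kummer theory,
$E_2(x^r)=E_2(x^\rho)$. The square formed by $K(x^\rho)$ and $E_2$ has degrees
$d_1$ and $d_2/\rho$ in place of $d_1$ and $d_2$. If $\rho>1$, the result follows
from the inductive hypothesis and (\ref{basic}.1). So assume $L=E_2(x^r)$. Then
$x^r$ has distinct images under the distinct neighbors of any $b\in\cB$.

A \emph{path} is a triple $(a,b,a')$, where $a\ne a'$ are neighbors of
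$b\in\cB$. Let $W$ run over the $\cG$-orbits of pairs $(a,a')$ occurring in
paths, and let $\lambda_W$ be the number of common neighbors of such a pair. We
identify $W$ with the set of embeddings of a field $M_W=K(x,x')$, where
$g(x')=t$. Let $\Delta_W$ be the degree of the finite part of the different of
$M_W/K(x)$. Since $\infty$ is tame in $M_W$, Riemann--Hurwitz gives
$\Delta_W\ge k(M_W)-2$.

Let $\cA_1,\cA_2$ be the $I$-orbits on $\cA$. As a directed graph, $W$ has all
its in-degrees and out-degrees equal. So it has equally many pairs in
$\cA_1\times\cA_2$ and in $\cA_2\times\cA_1$. If it had none, then $x$ and $x'$
would have the same divisor. This would give $x'=\zeta x$ with $\zeta^r=1$,
which we have excluded. Since $I$ acts on $\cA_i$ through a regular cyclic
group, we get
\[
\Delta_W\ge k(M_W)-2\ge\sum_{i=1}^2\frac{\#(W\cap\cA_i^2)}{\#\cA_i}.
\]
By Cauchy--Schwarz, at least $(d_1\#\cA_i)^2/n-d_1\#\cA_i$ paths have both ends
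in $\cA_i$. Since $md_1=nd_2$, it follows that
\[
\sum_W\lambda_W\Delta_W\ge d_1(d_2-2).
\]

For an upper bound we use the conductor--discriminant formula
\cite[Ch.~VI]{Serre}. For $\gamma\ne1$ in $\cG$, let $\omega(\gamma)$ be the sum
over the finite places of $F$ of $\#\{i\ge0:\gamma\in\cG_i\}/\#\cG_0$, where the
$\cG_i$ are the ramification groups at a chosen place of $\Omega$ above. The
formula says that the finite part of the different of a subextension $M/F$ has
degree $\sum_\gamma\omega(\gamma)N_\gamma$, where $N_\gamma$ counts the
embeddings of $M$ moved by $\gamma$. For a relative extension $M'/M$, one
therefore counts the moved embeddings of $M'$ whose restriction to $M$ is fixed.

Thus $\sum\lambda_W\Delta_W$ is the weighted count of paths with $a$ fixed and
$a'$ moved. If $b$ is moved, the edge $ab$ is counted in the different of
$L/E_1$. If $b$ is fixed, the edge $a'b$ is counted in the different of $L/E_2$.
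Each edge extends to such a path in at most $d_2-1$ ways. By Riemann--Hurwitz,
the finite parts of these two differents have degree at most $k-2$. Therefore
\[
d_1(d_2-2)\le2(d_2-1)(k-2).
\]
So either $d_2\le3$ or $d_1\le3(k-2)$.
\end{proof}

\begin{thm}\label{bound}
Every admissible square with $k\ge3$ has $\min(d_1,d_2)\le3(k-2)$.
\end{thm}

\begin{proof}
If some $k(E_i)\ge3$, then $d_i\le k-2$ by (\ref{basic}.1). In view of
Proposition~\ref{both}, we may therefore assume $k(E_1)=1$ and $k(E_2)\le2$. If
$k'\ge3$, then (\ref{twin}.1) and (\ref{basic}.1) give
\[
d_1=k'r_2\le3(k'-2)[L:L']\le3(k-2).
\]
If $k'\le2$, then by (\ref{twin}.2) we may assume the square is disjoint. For
$k(E_2)=1$, Proposition~\ref{poly} gives $\min(m,n)=k$. For $k(E_2)=2$, apply
Proposition~\ref{mixed}.
\end{proof}

\section{Squares with at most two infinite places}\label{sec-two}

We use Zannier's version of Ritt's second theorem \cite{Zannier}. Since $K$ is
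algebraically closed, the parameter of the Dickson polynomials in his statement
can be scaled to $1$.

\begin{prop}[Zannier]\label{zannier}
Let $g_i,h_i\in K[x]$ satisfy $g_1\circ h_1=g_2\circ h_2$ and $g_1'g_2'\ne0$.
Suppose that $\deg(g_1)=\deg(h_2)$ and $\deg(g_2)=\deg(h_1)$ are coprime and
greater than $1$. Then this double decomposition arises from
\emph{(\ref{main}.1)} with $r\ge0$ or from \emph{(\ref{main}.3)}, where
$G,H,\mu_1,\mu_2$ are linear polynomials.
\end{prop}

\begin{thm}\label{two}
Every admissible square with $k\le2$ is given by one of
\emph{(\ref{main}.1)--(\ref{main}.6)}, with the pole of $z$ an infinite place.
\end{thm}

\begin{proof}
If some $E_i=F$, we have (\ref{main}.1) with $G_1=x$. So assume $m,n>1$. By
\eqref{conn} we may take $k(E_1)=1$. By (\ref{twin}.2) the square is dihedral or
disjoint.

Suppose $t=z^N+z^{-N}$. The intermediate fields of $L/F$ are the fields $K(z^j)$
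and $K((\zeta z)^j+(\zeta z)^{-j})$, with $j\mid N$ and $\zeta^{2N}=1$. After
scaling $z$ and changing the sign of $t$ if necessary, we have $x=z^i+z^{-i}$.
The exponent $j$ belonging to $E_2$ is coprime to $i$, so $N=dij$ for an integer
$d$. If $y=z^j$, then $z^{ij}+z^{-ij}\in E_1\cap E_2$. So $d=1$, and we have
(\ref{main}.6).

If $y=(\zeta z)^j+(\zeta z)^{-j}$, then $t=D_{dj}(x)=\zeta^ND_{di}(y)$. Here
$d>1$, since subgroups of orders $2i$ and $2j$ meet trivially in a group of
order $2N$. If $\zeta^N=-1$, which is automatic for $p=2$, we have
(\ref{main}.5). Otherwise $d$ is odd, since for even $d$ the element
$z^{N/2}+z^{-N/2}$ would lie in $E_1\cap E_2$. By symmetry we may assume that
$i$ is odd. Multiplying $\zeta$ by a $j$th root of $-1$ then changes the signs
of $y$ and $\zeta^N$, and again we have (\ref{main}.5).

Next suppose the square is disjoint and $k(E_2)=2$. By (\ref{basic}.2) we have
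$E_2=K(z^m)$ with $p\nmid m$. So $L/E_2$ is Galois, and $L$ contains the Galois
closure $M$ of $E_1/F$. If $k(M)=2$, the square is dihedral by (\ref{basic}.2)
and (\ref{basic}.3). If $k(M)=1$, then $M/F$ is totally and tamely ramified at
$\infty$, hence cyclic, so we can take $t=x^m$. Since $x\in K[z,1/z]$,
(\ref{basic}.4) gives (\ref{main}.1).

Finally suppose the square is disjoint and $k(E_2)=1$. If $k=1$, apply
Proposition~\ref{zannier}. If $k=2<\min(m,n)$, then Proposition~\ref{poly} gives
(\ref{main}.4), or (\ref{main}.5) with $d=2$. In the remaining case we may
assume $k=m=2$, so $p\ne2$ and $t=x^2=h(y)$ with $h$ a polynomial of even
degree. As $L$ has genus zero, $h$ has exactly two roots of odd multiplicity.
Moving them to $\pm2$ gives (\ref{main}.2).
\end{proof}

\section{Squares with three infinite places}\label{sec-three}

In this section we prove the following result.

\begin{thm}\label{sq3}
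Every admissible square with $k=3$ is given by one of
\emph{(\ref{three}.1)--(\ref{three}.7)}.
\end{thm}

We first find the graphs that can occur. Symmetric cubic graphs of the kind met
in the last part of the proof were studied in \cite{MaPi}; we give a direct
argument.

\begin{lemma}\label{graphs}
Suppose an admissible square has $k=3$ and is not disjoint. After possibly
interchanging the sides, one of the following holds:
\begin{enumerate}
\item[(\thethm.1)] $L/F$ is Galois with group $S_3$;
\item[(\thethm.2)] $\Gamma$ is obtained by subdividing each edge of a graph
$K_4$ or $K_{3,3}$ on the vertex set $\cA$;
\item[(\thethm.3)] $\cA$ and $\cB$ are copies of $\bZ/m$ on which $I$ acts by
translations, and $d_1=d_2=3$. Either $m=4$, or $m=7$ and $a,b$ are adjacent
exactly when $b-a\in\{1,2,4\}$.
\end{enumerate}
In the last two cases $k(E_1)=1$ and $p\nmid m$.
\end{lemma}

\begin{proof}
By (\ref{twin}.2) we have $k'=3$. By (\ref{basic}.1), no proper subfield of $L$
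containing $F$ has three infinite places. So $\Gamma=\Gamma'$, the group $I$ is
cyclic of order prime to $p$, and $k(E_i)\le2$. For the same reason:
\begin{itemize}
\item[$(*)$] equality is the only $\cG$-invariant equivalence relation on the
edges whose classes lie inside $I$-orbits.
\end{itemize}

\emph{Suppose $k(E_1)=k(E_2)=2$.} Then $\Gamma/I$ is a path, with successive
vertices $\cA_1,\cB_2,\cA_2,\cB_1$. Since $I$ is abelian, each orbit of edges is
a disjoint union of complete bipartite graphs. As there are no twins, each
vertex of $\cB_2$ has one neighbor in $\cA_1$, and each vertex of $\cA_2$ has
one neighbor in $\cB_1$.

View $\cB_2$ as a cyclic group. The neighbors in $\cB_2$ of a vertex of $\cA_1$
form a coset of size $d_1$, and those of a vertex of $\cA_2$ form a coset of
size $d_1-1$. Two such cosets share at most one element. So no $4$-cycle meets
$\cA_1$, and by transitivity $\Gamma$ has no $4$-cycles. The middle orbit
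consists of graphs $K_{d_1-1,d_2-1}$, so we may assume $d_2=2$.

Then $\Gamma$ subdivides a vertex-transitive simple graph on $\cA$. In that
graph there are no edges within $\cA_1$, the edges within $\cA_2$ form a perfect
matching, and the other edges form one $I$-orbit. Hence a vertex of $\cA_2$ has
no twin besides itself, whereas a vertex of $\cA_1$ has at least $d_1-2$ others.
So $d_1=2$, and $L/F$ is Galois with dihedral group of order at least $6$. The
cyclic subgroup $I$ has index $3$ and contains a reflection, namely the one
fixing a vertex of $\cA_1$. This gives (\ref{graphs}.1).

We may now assume $k(E_1)=1$. By (\ref{twin}.1) we have $\cA=I=\bZ/m$ and
$d_1=3$.

\emph{Suppose $k(E_2)=2$.} The neighborhood of each $b\in\cB$ is a coset of size
$d_2$ or a union of two cosets of size $d_2/2$, and both kinds occur. As there
are no twins, $d_2=2$. So $\Gamma$ subdivides a connected edge-transitive cubic
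graph on $\bZ/m$, whose edges have steps $m/2$ and $\pm j$. If $4j\ne0$ and
$3j\ne m/2$, then an edge of step $m/2$ lies on two $4$-cycles and an edge of
step $j$ lies on one. So $4j=0$ or $3j=m/2$. Connectedness gives $m=4$ or $m=6$,
and (\ref{graphs}.2) holds.

\emph{Suppose $k(E_2)=1$.} Then $\cB=\bZ/m$ with $m>3$, and $a,b$ are adjacent
when $b-a\in\{c_1,c_2,c_3\}$. The differences of the $c_i$ generate $\bZ/m$.
Call $b-a$ the \emph{color} of the edge; the color classes are the $I$-orbits.
For $\{i,j,l\}=\{1,2,3\}$, let $\epsilon_i$ and $\eta_i$ be the truth values
($1$ or $0$) of $2c_j=2c_l$ and of $2c_i=c_j+c_l$. An edge of color $c_i$ lies
on $\epsilon_j+\epsilon_l+2\eta_i+\eta_j+\eta_l$ cycles of length $4$. So
$\eta_i-\epsilon_i$ is independent of $i$. At most one $\epsilon_i$ is $1$, and
not all $\eta_i$ are $1$ because $m\ne3$. If there is a $4$-cycle, it follows
that $\epsilon_i=\eta_i=1$ for some $i$, whence $m=4$.

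Assume there is no $4$-cycle, so $m\ge7$. The color sequence
$c_1c_2c_3c_1c_2c_3$ always gives a hexagon, whose opposite edges have equal
colors. By $(*)$ there must be hexagons of another kind. These come from
relations $3c_i=3c_j$, where the colors occur $3,3,0$ times, or from relations
$3c_i=2c_j+c_l$, where they occur $3,2,1$ times. Every edge lies on equally many
hexagons, so at least two relations hold. Two of the first kind would give
$m=3$. So one is of the second kind, and we can normalize the colors to be
$0,1,3$. A further relation then forces $m\in\{7,8,9\}$.

If $m=9$, the only relations are $3\cdot1=2\cdot0+3$ and $3\cdot0=3\cdot3$. Then
color $0$ occurs in hexagons more often than color $3$, which is impossible. If
$m=8$, then $v+4$ is the only vertex on the same side as $v$ that has no common
neighbor with $v$. Translation by $4$ then commutes with $\cG$, contrary to
$(*)$. So $m=7$, and shifting the colors by $1$ gives (\ref{graphs}.3).
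\end{proof}

\begin{proof}[Proof of Theorem~\ref{sq3}]
If some $E_i=F$, we have (\ref{three}.1) with $G_1=x$. Otherwise $k(E_i)\le2$ by
(\ref{basic}.1). We begin with disjoint squares. These have $k\ge k(E_1)k(E_2)$,
so we may assume that $t=g(x)=h(y)$ with $g$ a polynomial.

\smallskip\noindent
\emph{Disjoint squares with $k(E_2)=1$.} By Proposition~\ref{poly} we may assume
$m=3$ and $3\mid n$. Then $p\ne3$, and we can normalize $g$ to be $x^3$ or
$D_3$. In the first case (\ref{basic}.4) gives (\ref{three}.1). In the second,
the Galois closure of $E_1/F$ is $K(u)$ with $x=u+1/u$. Its quadratic subfield
is $K(w)$, where $w=u^3$ and $t=w+1/w$. Its finite inertia groups have order at
most $2$, so $L/E_2$ and $E_2(w)/E_2$ have the same discriminant at every finite
place. Both are unramified at infinity. So both differents have degree $4$, and
$E_2(w)$ has genus one. This is (\ref{three}.2).

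\smallskip\noindent
\emph{Disjoint squares with $k(E_2)=2$.} By (\ref{local}.2), the pole orders
$n_1,n_2$ of $h$ satisfy $(m,n_1)=1$ and $(m,n_2)=2$. So $m$ is even, $n$ is
odd, and $p\ne2$. If $m=2$, then (\ref{basic}.4) gives (\ref{three}.1).
Otherwise $m\ge4$, Proposition~\ref{mixed} gives $n=3$, and \eqref{budget} holds
with $\nu=1$. We have $Y_c\ge\alpha_c$ unless $h$ is totally ramified over $c$.
So $h$ has a totally ramified finite place $Q$, necessarily unique; say it lies
over $0$.

If $p=3$, then $s_Q=1$ and $h$ has no other finite critical value. Hence neither
has $g$. By Lemma~\ref{local}, each ramified $P$ over $0$ has $Y(P,Q)\ge1$, and
equality requires $e_P\le3$ and $s_P\le1$. So there is just one such $P$, and
$a_P=m-1\ge3$ gives $e_P=3$ and $m=4$.

If $p\ne3$, then $Y(P,Q)=e_P-(e_P,3)+3s_P\le1$, so the places over $0$ are tame
of index at most $3$. Therefore $g$ has another finite critical value $c$, and
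$Y_c=\alpha_c=1$ and $Y_0=0$. The indices over $0$ are then $1$ or $3$, so
$m-2=\alpha_0\le2m/3$. Hence $m=4$ or $m=6$.

If $m=6$, we can normalize $g=(x^2+3)^3$, so that $c=27$. Then
$h=\lambda(y+2)^3/y$ for suitable $y$. Since $\tau_{27}\le1$, the critical value
$27\lambda$ of $h$ equals $27$. This gives (\ref{three}.6).

If $m=4$, we can normalize $g=x^3(x-1)$. The extension $L/E_2$ has indices $(4)$
and $(2,2)$ over the two infinite places. So $E_2=K((z^2-1)^2)$ for some $z$,
and the Galois group of $g(X)-t$ over $E_2$ is imprimitive. Hence the cubic
resolvent $Y^3+4tY+t$ has a root in $E_2$. This root generates $E_2$, and we get
the third pair in (\ref{three}.4).

\smallskip\noindent
\emph{The remaining squares.} We apply Lemma~\ref{graphs}. In case
(\ref{graphs}.1), the group $S_3$ permutes the three infinite places faithfully.
Place them at $z=0,1,\infty$ so that $E_1$ and $E_2$ are fixed by $z\mapsto1-z$
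and $z\mapsto1/z$. This gives (\ref{three}.3). In the other cases $t=g(x)$ with
$g$ a polynomial.

If $m=4$, then $L=K(x,x')$ is the function field of the irreducible cubic
$(g(x)-g(x'))/(x-x')=0$. In case (\ref{graphs}.2), $E_2$ is the fixed field of
$x\leftrightarrow x'$. In case (\ref{graphs}.3), each $b\in\cB$ has a unique
non-neighbor in $\cA$, so we can take $E_2=K(x')$. The cubic has genus zero and
is smooth at infinity, so it has an affine singular point. A singular point off
the diagonal would make some $g-c$ a square, and the cubic would be reducible.
So the point is on the diagonal, and some $g-c$ has a root of multiplicity at
least $3$. By irreducibility we can normalize $g=x^3(x-1)$. With $z=x'/x$ we
find $x=(z^3-1)/(z^4-1)$, and the involution is $z\mapsto1/z$. This gives the
first two pairs in (\ref{three}.4).

If $m=6$, the two sides of $K_{3,3}$ are blocks for $\cG$. So we can write
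$g=C^2$ with $C$ cubic. Then $L$ is the function field of the irreducible
singular cubic $C(x)+C(x')=0$, and $E_2$ is fixed by $x\leftrightarrow x'$. At a
singular point, $C$ has critical points $a,a'$ with $C(a)=-C(a')$. If $a\ne a'$,
then $C$ is odd after a translation of $x$, and the cubic is reducible. So $C$
has a multiple root, and we can normalize $C=x^2(x-1)$. With $z=x'/x$ we find
$x=(z^2+1)/(z^3+1)$, which gives (\ref{three}.5).

Finally let $m=7$. Normalize $x$ and $y$ so that they have trace zero to $F$,
and so that $y/x$ takes the values $\zeta,\zeta^2,\zeta^4$ at the infinite
places, with $\zeta$ a primitive seventh root of unity. Put
$\alpha=\zeta+\zeta^2+\zeta^4$ and $\beta=-1-\alpha$. Then $\alpha\beta=2$ and
$(\alpha-\beta)^2=-7\ne0$. The relation between $x$ and $y$ is
\[
y^3-\alpha xy^2+\beta x^2y-x^3+uxy+vx+wy+R=0
\]
with $u,v,w,R\in K$; the trace conditions remove the terms in $x^2$ and $y^2$.
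Write $\Tr_i$ for the trace from $L$ to $E_i$. Modulo constants, Newton's
identities give
\[
\Tr_1y=\alpha x,\quad\Tr_1y^2\equiv\alpha x^2-2ux,\quad
\Tr_1y^3\equiv\beta x^3-3\alpha ux^2-3(\alpha w+v)x.
\]
If $u=0$, they also give
$\Tr_1y^4\equiv\alpha x^4+4(w-\alpha v)x^2-4\alpha Rx$. The formulas for
$\Tr_2x^j$ follow from the symmetry
\[
(x,y,\alpha,\beta,u,v,w,R)\mapsto(y,x,\beta,\alpha,-u,-w,-v,-R).
\]
Any two vertices of $\cB$ have exactly one common neighbor. So
$\Tr_2\Tr_1y^j-2y^j$ is the trace of $y^j$ from $E_2$ to $F$, which is constant
for $j<7$. The coefficient of $y$ for $j=2$, and that of $y^2$ for $j=3$, give
$2u=3\beta u=0$. By symmetry $3\alpha u=0$, and so $u=0$. Put
$\Delta=(\beta-1)v-(\alpha-1)w$. The coefficient of $y$ for $j=3$, and that of
$y^2$ for $j=4$, give $3\beta\Delta=4\Delta=0$. By symmetry $3\alpha\Delta=0$,
and so $\Delta=0$. This is (\ref{three}.7).
\end{proof}

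\begin{remark}
Over $\C$, case (\ref{three}.2) occurs in every degree $n$ divisible by $3$.
Take a point $U$ of exact order $n$ on an elliptic curve, and a function $w$
with divisor $n(U)-n(O)$. Scale $w$ so that the involution $V\mapsto U-V$
inverts it. Then $w+1/w$ is a polynomial $G_2$ of degree $n$ on the quotient
line. Since $w$ is not a cube, the curve $D_3(x)=G_2(y)$ is irreducible, and the
comparison of discriminants above shows that it has genus zero.
\end{remark}

\section{Proofs of main results}\label{sec-proofs}

Let $f=g_1\circ h_1=g_2\circ h_2$ with $f'\ne0$. Inside $K(x)$ put $E_i=K(h_i)$,
$L=E_1E_2$ and $F=E_1\cap E_2$, and mark the place of $F$ below a tame pole of
$g_1$. By L\"uroth's theorem this is a square. If it is given by some identity,
then the double decomposition arises from that identity, with $f=G(t)$ and
$z=H(x)$. In this section $k$ again denotes the number of poles of $f$.

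\subsection{Proof of Theorems~\ref{main} and~\ref{three}}
If all poles of $g_1$ are tame, the square is admissible. When $k=3$ we have
$k(L)\le3$, so Theorem~\ref{three} follows from Theorems~\ref{two}
and~\ref{sq3}. For general $k$, if $k(L)\ge3$, then Theorem~\ref{bound} and
Riemann--Hurwitz for $K(x)/L$ give
\[
\min_i\deg(h_i)\le3\,[K(x):L]\,(k(L)-2)\le3(k-2).
\]
So under the hypotheses of Theorem~\ref{main} we have $k(L)\le2$, and
Theorem~\ref{two} applies.

Now let $f\in\cL$, and assume only that $g_1$ has one tame pole. The square is
still admissible. This is clear if $k(E_1)=1$. If $k(E_1)=2$, then $L/E_1$ is
tame by (\ref{basic}.2), so some infinite place of $L$ is tame over $F$. Hence
so is the infinite place of $E_2$, which is unique by \eqref{conn}.

If $F$ has one place over $f=\infty$, then Theorem~\ref{two} gives the result
with $G\in K[x]$ and $H\in\cL$. If $F$ has two, then all four fields have the
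form $K(x^j)$. We then get (\ref{main}.1) with $q=1$, with $G\in\cL$, and with
$H$ a monomial.

\subsection{Proof of Corollary~\ref{ritt}}
A tame pole ensures that $f'\ne0$. In every square of fields between $K(f)$ and
$K(x)$, mark the place below this pole. As we just saw, the square is
admissible. By (\ref{twin}.2) it is disjoint or dihedral.

Up to inserting degree-one maps and their inverses, complete decompositions
correspond to maximal chains of fields. We prove (\ref{ritt}.1) for chains from
any field $F\supseteq K(f)$ up to $K(x)$, by induction on $[K(x):F]$. Let two
chains begin with $F\subset E_1$ and $F\subset E_2$. If $E_1=E_2$, induction
applies at once. Otherwise we get a square with $L=E_1E_2$. It suffices to show
that both chains $F\subset E_i\subset L$ are maximal and have the same degrees
up to order. For we can then extend both by one maximal chain above $L$, and
apply induction to $E_1$ and $E_2$.

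Maximal subgroups of a dihedral group have prime index. So if the square is not
disjoint, then $m=n$ is prime. The subgroups fixing $E_1$ and $E_2$ then contain
the $m$th power of every rotation, and they meet trivially. Hence $[L:F]=2m$ and
$d_1=d_2=2$, as required.

If the square is disjoint, the degrees agree. Suppose there is a field $M$ with
$E_1\subsetneq M\subsetneq L$. Then $M$ and $E_2$ form a square over $F$ which
is not disjoint, so $L/F$ is dihedral. But then $d_1=n$ is prime, a
contradiction. The same argument applies to $E_2$. This proves (\ref{ritt}.1).

For (\ref{ritt}.2), apply Theorem~\ref{main}. If $G$ or $H$ had degree greater
than one, indecomposability would give $K(h_1)=K(h_2)$. So the $G_i$ and $H_i$
are indecomposable, which leaves the stated cases.

\subsection{Proof of Proposition~\ref{sharp}}
Suppose that $K(h_1,h_2)=K(x)$ and $\deg(h_1)=\deg(h_2)=j\ge3$, and that the
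double decomposition arises from the list in Theorem~\ref{main}. Then
$\deg(H)=1$, and comparing degrees leaves only (\ref{main}.1) with $n=j$. So
some $g_i$ has the form $G\circ x^j\circ\mu$. We rule this out in the examples.

For (\ref{sharp}.1), take
\[
g_1=g_2=x^k(x-1),\qquad h_1=\frac{x^k-1}{x^{k+1}-1},\qquad h_2=xh_1.
\]
Here $f$ has $k$ poles, and $j=k$ does not divide $\deg(g_i)$.

For (\ref{sharp}.2), compose (\ref{three}.6) on the right with
$\lambda=(x+1/x)/2$. Since $H_2\circ\lambda$ is a square, we can take
\[
g_1=(x^2+3)^3,\quad h_1=H_1\circ\lambda,\quad
g_2=\frac{(x^2+2)^3}{x^2},\quad h_2=\frac{16\sqrt2}{(x-1/x)^3}.
\]
The poles of $f$ are $0,\infty,\pm1$. We have $\C(h_1,h_2^2)=\C(\lambda)$ and
$h_2\notin\C(\lambda)$, so $\C(h_1,h_2)=\C(x)$. Each $g_i$ has degree $j=6$ and
three critical values $0,27,\infty$, so it does not have the form
$G\circ x^6\circ\mu$.

For (\ref{sharp}.3) with $p$ odd, take
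\[
g_1=x^p+x^2,\quad g_2=g_1+1,\quad
h_1=\frac{x^{-1}-x^{p-1}+x}2,\quad h_2=h_1-x.
\]
Then $g_1(h_1)-g_1(h_2)=x^p+x(x^{-1}-x^{p-1})=1$, so
$g_1\circ h_1=g_2\circ h_2$. Each $h_i$ has poles of orders $1$ and $p-1$. Here
$j=p$, and $g_i'\ne0$ excludes the form $G\circ x^p\circ\mu$.

For $p=2$, let $\omega$ be a primitive cube root of unity and use
\[
x^4+x=(x^2+x)\circ(x^2+x)=(x^2+\omega^2x)\circ(x^2+\omega x).
\]
Again $H$ would have degree one. Every listed identity with
$\deg(H_1)=\deg(H_2)=2$ and $\deg(G_1)\le2$ has $G_1=x^2=D_2$, which is
inseparable. This completes the proof.

\end{document}
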